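\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Optimal determinantal point processes in the sphere]{Classification and universal optimality of rotationally invariant determinantal point processes in the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the determinantal point processes on $\S^d$ that have a Hermitian kernel, a fixed number of points and a rotationally invariant pair correlation. They are given by sums of spaces of spherical harmonics when $d\ge3$, and by sums of Landau levels of a magnetic monopole when $d=2$. We then find the best of them. For $d\ge3$ the harmonic ensemble minimizes the expected energy for all completely monotone potentials at once, and it does so among isotropic kernels in every dimension. This proves a conjecture of Beltr\'an, Marzo and Ortega-Cerd\`a. For $d=2$ and every number of points, the spherical ensemble minimizes the expected energy for every nonincreasing potential. Finally, we show that the spherical ensemble has no analogue in higher dimensions: for $d\ge3$, the number of points in a cap has variance at least of order $n^{1-1/d}\log n$ for every process in the class.
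\end{abstract}

\maketitle

\section{Introduction}

We write $\mu$ for the rotation invariant probability measure on the unit sphere $\S^d\subset\R^{d+1}$. Two determinantal processes are in common use to distribute points evenly on a sphere: the spherical ensemble on $\S^2$, and the harmonic ensemble on $\S^d$. We determine all the processes that share their symmetry, and we prove that these two are the optimal ones.

\subsection{Energies}
The energy of $x=(x_1,\dots,x_n)\in(\S^d)^n$ for a potential $f:(0,2]\to\R$ is
\[
E_f(x)=\sum_{i\ne j}f(\|x_i-x_j\|).
\]
The choices $f(t)=t^{-s}$, $s>0$, and $f(t)=-\log t$ give the Riesz energy $E_s$ and the logarithmic energy $E_0$. It is convenient to measure distances with
\[
u(x,y)=\frac{1+\langle x,y\rangle}{2}=1-\frac{\|x-y\|^2}{4}\in[0,1].
\]

\begin{definition}
A potential $f$ is \emph{admissible} if
\[
f(\|x-y\|)=\sum_{m\ge0}c_m\,u(x,y)^m\quad(x\neq y),\qquad c_m\ge0\ \text{ for } m\ge1.
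\]
\end{definition}

Every completely monotone function of the squared distance is admissible. This is the class in the definition of universal optimality of Cohn and Kumar \cite{CK07}. The potentials $t^{-s}$ for $s>0$, $-\log t$, and $-t^{a}$ for $0<a\le2$ are admissible, and they have $c_1>0$.

\subsection{Determinantal processes}
We refer to \cite[Chap.~4]{GAF} for the facts in this subsection. A determinantal process with a Hermitian kernel has exactly $n$ points almost surely if and only if its kernel is a \emph{projection kernel of rank $n$}, that is,
\[
K(x,y)=\sum_{j=1}^n\psi_j(x)\overline{\psi_j(y)},\qquad \psi_1,\dots,\psi_n\text{ orthonormal in }L^2(\mu).
\]
We assume no regularity of the $\psi_j$. The kernels $\overline K$ and $e^{i\vartheta(x)}K(x,y)e^{-i\vartheta(y)}$, with $\vartheta$ real and measurable, define the same process as $K$. Kernels related by these operations will be called \emph{equivalent}.

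The first two intensities are $\rho_1(x)=K(x,x)$ and $\rho_2(x,y)=\rho_1(x)\rho_1(y)-|K(x,y)|^2$. We denote by $\E_K$ and $\Var_K$ the expectation and variance for the process. For $f$ bounded below and $\phi$ real and bounded,
\begin{align}
\E_K(E_f)&=\iint\rho_2(x,y)f(\|x-y\|)\,d\mu(x)\,d\mu(y),\label{eq:energy}\\
\Var_K\Bigl(\sum_i\phi(x_i)\Bigr)&=\frac12\iint|K(x,y)|^2(\phi(x)-\phi(y))^2\,d\mu(x)\,d\mu(y).\label{eq:variance}
\end{align}

\begin{definition}
A projection kernel is \emph{isotropic} if $K(x,y)$ is a function of $\langle x,y\rangle$. It is \emph{homogeneous} if $|K(x,y)|$ is almost everywhere a function of $\langle x,y\rangle$.
\end{definition}

A homogeneous kernel has $K(x,x)=\int|K(x,y)|^2d\mu(y)=n$ almost everywhere. For $n\ge2$ we have $\int\rho_2(x,y)d\mu(y)=(n-1)\rho_1(x)$, so $K$ is homogeneous exactly when $\rho_2$ is invariant under rotations. In particular, the kernel of a rotationally invariant process is homogeneous. It need not be equivalent to an isotropic one, as the spherical ensemble shows.

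\subsection{Spherical harmonics and Landau levels}
Let $Z_\ell$ be the reproducing kernel of the spherical harmonics of degree $\ell$, and let $h_\ell$ be their dimension. We have
\[
h_\ell=\gamma_{\ell-1}+\gamma_\ell,\qquad\text{where }\gamma_\ell=\binom{\ell+d-1}{d-1},\quad\gamma_{-1}=0.
\]
By the Funk--Hecke formula, the isotropic projection kernels are the finite sums $\sum_{\ell\in A}Z_\ell$. The \emph{harmonic ensemble} of \cite{BMO16} has kernel $K_L=Z_0+\dots+Z_L$ and $\pi_L=h_0+\dots+h_L$ points.

On $\S^2$ there are more examples. Regard $\S^3$ as the unit sphere of $\C^2$, with Hermitian product $(\zeta,\eta)$. The Hopf map $H:\S^3\to\S^2$ is a polynomial map with $u(H\zeta,H\eta)=|(\zeta,\eta)|^2$. Fix a measurable right inverse $x\mapsto\zeta_x$ of $H$. For integers $q,j\ge0$ put
\[
Z_{q,j}(x,y)=(2j+q+1)\,(\zeta_x,\zeta_y)^q\,P_j^{(0,q)}(\langle x,y\rangle),
\]
where $P_j^{(0,q)}$ is the Jacobi polynomial with $P_j^{(0,q)}(1)=1$. As a function on $\S^3\times\S^3$, this is the reproducing kernel of the spherical harmonics of bidegree $(j+q,j)$, see \cite{Fol75}. Hence, for fixed $q$, the $Z_{q,j}$ are the kernels of mutually orthogonal projections in $L^2(\S^2)$, of ranks $2j+q+1$. Their ranges are the Landau levels of a monopole of charge $q$, see \cite{WY76}.

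The \emph{spherical ensemble} with $n$ points \cite{Kri09} has kernel
\[
S_n(x,y)=Z_{n-1,0}(x,y)=n\,(\zeta_x,\zeta_y)^{n-1}.
\]

\subsection{Earlier work}
Alishahi and Zamani \cite{AZ15} computed the expected Riesz energies of the spherical ensemble. They also showed that the number $n_C$ of its points in a fixed cap $C$ has variance of order $n^{1/2}$.

Beltr\'an, Marzo and Ortega-Cerd\`a \cite{BMO16} introduced the harmonic ensemble in order to treat all dimensions. With $V_s=\iint\|x-y\|^{-s}d\mu\,d\mu$ and $n=\pi_L$, they proved that
\begin{equation}\label{eq:BMO}
\E_{K_L}(E_s)=V_s\,n^2-C_{s,d}\,n^{1+s/d}+o(n^{1+s/d}),\qquad0<s<d,
\end{equation}
with an explicit constant $C_{s,d}$. Their bound for the variance of $n_C$ is $O(n^{1-1/d}\log n)$, which for $d=2$ is a logarithm worse than that of the spherical ensemble. The logarithm is really present, and it persists in the $L^2$ discrepancy \cite{BGM24}. See \cite{BEGLM26} for recent discrepancy bounds. Two questions remained.

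The first is whether the harmonic kernel is the best isotropic kernel. This was proved in \cite[Theorem~7]{BMO16} for the energy $E_2$ in dimensions $d\ge3$, and conjectured there for all $s\ge0$. To our knowledge no other exponent had been settled. Optimality for certain indices of repulsiveness was proved in \cite{MNPR18}.

The second is whether a higher dimensional sphere carries an invariant process as good as the spherical ensemble. Beltr\'an and Etayo constructed generalizations of it to odd and to even dimensions \cite{BE18,BE19}, but these are not invariant under the full rotation group.

We answer the first question in the affirmative and the second in the negative.

\subsection{Notation}
We write $a\gtrsim b$ if $a\ge cb$ for a constant $c>0$ that depends only on $d$. We put $\pi_{-1}=0$ and
\[
\Phi_m(K)=\iint|K(x,y)|^2\,u(x,y)^m\,d\mu(x)\,d\mu(y),\qquad m=0,1,2,\dots
\]
A projection kernel of rank $n$ has $\Phi_0(K)=n$.

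\section{Main results}

\subsection{Classification of homogeneous kernels}

\begin{theorem}\label{th:class}
Let $K$ be a homogeneous projection kernel on $\S^d$.
\begin{enumerate}
\item[(a)] If $d\ge3$, then $K$ is equivalent to $\sum_{\ell\in A}Z_\ell$ for a finite set $A$.
\item[(b)] If $d=2$, then $K$ is equivalent to $\sum_{j\in A}Z_{q,j}$ for an integer $q\ge0$ and a finite set $A$.
\end{enumerate}
\end{theorem}

All the kernels in this list define rotationally invariant processes. So the invariance of the pair correlation alone forces the invariance of all the intensities.

This fails in Euclidean space. The Ginibre kernel $\exp\pi\bigl(z\cdot\bar w-\frac12|z|^2-\frac12|w|^2\bigr)$ on $\C^m$ is a projection kernel whose modulus depends only on $|z-w|$, but for $m\ge2$ its third intensity detects the complex structure. Theorem~\ref{th:class} is closer in spirit to Calabi's rigidity theorem and to Sodin's version of it for Gaussian analytic functions \cite{Sod00}. In its proof, the difference between $d=2$ and $d\ge3$ comes from unique factorization in the ring of polynomials on $\S^d$, which holds for $d\ge3$ and fails for $d=2$.

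\subsection{Optimality of the harmonic ensemble}

\begin{theorem}\label{th:harmonic}
Let $K$ be a projection kernel of rank $\pi_L$ on $\S^d$. Assume that $d\ge3$ and $K$ is homogeneous, or that $d\ge1$ and $K$ is isotropic. Then, for every admissible potential $f$,
\[
\E_K(E_f)\ge\E_{K_L}(E_f).
\]
If $c_1>0$ and the right hand side is finite, equality holds only if $K$ is equivalent to $K_L$.
\end{theorem}

\begin{corollary}
Conjecture 1 of \cite{BMO16} is true. Among isotropic projection kernels of rank $\pi_L$, the harmonic kernel minimizes the expected value of $E_s$ for every $s\ge0$, and it is the only minimizer for $0\le s<d+2$.
\end{corollary}

Indeed, $\E_{K_L}(E_s)$ is finite exactly when $s<d+2$, by \cite[Theorem~1]{BMO16}. For larger $s$ all the expectations are infinite.

The Euclidean counterpart of the isotropic case follows from the Riesz rearrangement inequality on the Fourier side. On the sphere the frequencies come in indivisible shells, and we use instead a discrete comparison principle. The idea of comparing integrals of decreasing rearrangements goes back to Talenti \cite{Tal76}; see Pruss \cite{Pru98} for discrete versions.

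\subsection{Optimality of the spherical ensemble}

In dimension two the optimal process exists for every $n$, and it is optimal in a stronger sense. Let
\[
G(t,x)=\#\{(i,j):i<j,\ \|x_i-x_j\|\le t\}.
\]

\begin{theorem}\label{th:spherical}
Let $K$ be a homogeneous projection kernel of rank $n$ on $\S^2$. For every $0<t<2$,
\[
\E_K\bigl(G(t,x)\bigr)\ge\E_{S_n}\bigl(G(t,x)\bigr)=\frac n2\Bigl(\frac{nt^2}4-1+\Bigl(1-\frac{t^2}4\Bigr)^n\Bigr),
\]
with equality only if $K$ is equivalent to $S_n$. Moreover,
\[
\E_K(E_f)\ge\E_{S_n}(E_f)\qquad\text{and}\qquad\Var_K(n_C)\ge\Var_{S_n}(n_C)
\]
for every nonincreasing potential $f$ and every spherical cap $C$.
\end{theorem}

The proof shows that the kernel of the spherical ensemble is more concentrated in every cap than any other homogeneous kernel of the same rank. The same extremal profile appears in the Faber--Krahn inequality for holomorphic polynomials \cite{Fra23}. There the space is fixed and the function varies, whereas here the space varies, and our argument is different.

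\subsection{Variance and discrepancy in higher dimensions}

The next result holds for every number of points, not only for $n=\pi_L$.

\begin{theorem}\label{th:nogo}
Let $d\ge3$, let $K$ be a homogeneous projection kernel of rank $n$ on $\S^d$, and let $\pi_{L-1}<n\le\pi_L$.
\begin{enumerate}
\item[(a)] For every unit vector $e$,
\[
\Var_K\Bigl(\sum_i\langle x_i,e\rangle\Bigr)\ge\frac1{d+1}\binom{L+d-1}{d-1}\gtrsim n^{1-1/d}.
\]
\item[(b)] If $n\ge n_0(d)$, then for every spherical cap $C$,
\[
\Var_K(n_C)\gtrsim\min\bigl(\mu(C),1-\mu(C)\bigr)\,n^{1-1/d}\log n.
\]
\item[(c)] For $0<s<d$, with the constant of \eqref{eq:BMO} and uniformly in $K$,
\[
\E_K(E_s)\ge V_s\,n^2-C_{s,d}\,n^{1+s/d}+o(n^{1+s/d}).
\]
\end{enumerate}
\end{theorem}

The harmonic ensemble attains the first bound in (a), the order in (b) and the constant in (c). Thus the losses found in \cite{BMO16} with respect to the spherical ensemble, a power of $n$ for smooth linear statistics and a logarithm for caps, cannot be avoided when $d\ge3$.

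Let $C(z,r)$ be the cap with center $z$ and geodesic radius $r$. The $L^2$ cap discrepancy is defined by
\[
\mathbb D_2(x)^2=\int_0^\pi\!\!\int_{\S^d}\Bigl|\frac{n_{C(z,r)}}n-\mu(C(z,r))\Bigr|^2d\mu(z)\,\sin r\,dr.
\]
The minimum of $\mathbb D_2^2$ over all $n$-point sets has order $n^{-1-1/d}$, see \cite{Bec84}. Since $\E_K(n_C)=n\mu(C)$, integrating (b) shows that this order is out of reach.

\begin{corollary}
For $d\ge3$ and $n\ge n_0(d)$, every homogeneous projection kernel of rank $n$ satisfies $\E_K(\mathbb D_2^2)\gtrsim n^{-1-1/d}\log n$.
\end{corollary}

\begin{remark}
Homogeneity cannot be weakened to $K(x,x)=n$ in Theorem~\ref{th:nogo}. Choosing one uniform point in each cell of an equal area partition with diameters $O(n^{-1/d})$ gives a determinantal process with constant intensity and $\Var(n_C)=O(n^{1-1/d})$. On $\S^2$, we do not know whether $S_n$ remains optimal for admissible potentials among all projection kernels with constant intensity.
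\end{remark}

\section{Proofs}

\subsection{Classification. Theorem~\ref{th:class}}

Let $\mathcal R_d=\C[x_0,\dots,x_d]/(x_0^2+\dots+x_d^2-1)$ be the ring of complex polynomial functions on $\S^d$. It is closed under complex conjugation. The following lemma is classical, and we include its short proof.

\begin{lemma}\label{lem:ufd}
Let $d\ge3$. Then $\mathcal R_d$ is a unique factorization domain whose units are the nonzero constants. Moreover:
\begin{enumerate}
\item[(i)] For $y\in\S^d$ and $t\in\C$, the element $\langle\cdot,y\rangle-t$ is prime.
\item[(ii)] Let $\eta\in\S^3\subset\C^2$ and $a(\zeta)=(\zeta,\eta)$. Then $a$, $\bar a$ and $a\bar a-t$, for $t\in\C\setminus\{0,1\}$, are prime in $\mathcal R_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $x_1^2+\dots+x_k^2-c$ is irreducible over $\C$ if $k\ge3$, and also if $k=2$ and $c\ne0$. In particular $\mathcal R_d$ is a Noetherian domain. Put $w=x_0+ix_1$ and $w'=x_0-ix_1$, so that the defining relation is $ww'+x_2^2+\dots+x_d^2=1$. Then
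\[
\mathcal R_d/(w)=\C[w',x_2,\dots,x_d]/(x_2^2+\dots+x_d^2-1)
\]
is a domain, so $w$ is prime. Also $\mathcal R_d[w^{-1}]=\C[w,w^{-1},x_2,\dots,x_d]$ is a unique factorization domain. By Nagata's criterion \cite[Theorem~20.2]{Mat86}, so is $\mathcal R_d$. A unit of $\mathcal R_d$ is a unit of $\mathcal R_d[w^{-1}]$, hence of the form $cw^k$, and $k=0$ because $w$ is prime.

For (i), rotate so that $\langle x,y\rangle=x_0$. The quotient is $\C[x_1,\dots,x_d]/(x_1^2+\dots+x_d^2-1+t^2)$, which is a domain.

For (ii), after a unitary change of coordinates $\mathcal R_3=\C[a,\bar a,b,\bar b]/(a\bar a+b\bar b-1)$. The elements $a$ and $\bar a$ play the roles of $w$ and $w'$, so they are prime. Modulo $a\bar a-t$ we have $a\bar a=t$ and $b\bar b=1-t$. For $t\ne0,1$ the quotient is therefore the domain $\C[a,a^{-1},b,b^{-1}]$.
\end{proof}

\begin{lemma}\label{lem:rankone}
Let $d\ge3$ and let $M$ be an $n\times n$ matrix over $\mathcal R_d$. Assume that $M(x)$ is positive semidefinite, of rank one and of trace $n$ for every $x\in\S^d$. Then $M=pp^*$ for a column vector $p\in\mathcal R_d^{\,n}$, which is unique up to a constant factor of modulus one.
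\end{lemma}

\begin{proof}
Call a vector primitive if its entries have no common prime factor. If $p$ is primitive and $\lambda p\in\mathcal R_d^{\,n}$ with $\lambda$ in the field of fractions, then $\lambda\in\mathcal R_d$. In particular, two proportional primitive vectors differ by a unit, that is, by a constant.

The $2\times2$ minors of $M$ vanish, so its columns are proportional. Dividing a nonzero column by the greatest common divisor of its entries, we get $M=pv^T$ with $p$ primitive and $v\in\mathcal R_d^{\,n}$. Since $v^Tp=n$ is a unit, $v$ is primitive too. From $M=M^*=\bar v\bar p^{\,T}$ we see that $\bar v$ is proportional to $p$, so $\bar v=cp$ with $c$ constant. Hence $M=\bar c\,pp^*$, and $c>0$ by positivity. Rescaling $p$ gives the factorization.

Any $p$ with $M=pp^*$ is primitive, because $p^*p=n$, and it is proportional to the columns of $M$. This gives uniqueness.
\end{proof}

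\begin{proof}[Proof of Theorem~\ref{th:class}]
Let $\psi=(\psi_1,\dots,\psi_n)^T$ and $M(x)=\psi(x)\psi(x)^*$. We have $\tr M(x)=n$ almost everywhere, so $M$ is bounded. Let $M_\alpha$ be the real coordinates of $M$ in an orthonormal basis of the Hermitian matrices. Then
\[
|K(x,y)|^2=\tr\bigl(M(x)M(y)\bigr)=\sum_\alpha M_\alpha(x)M_\alpha(y).
\]
The integral operator with this kernel has finite rank, and its range is the span of the $M_\alpha$. By homogeneity and the Funk--Hecke formula it acts as a scalar on the spherical harmonics of each degree, and only finitely many of these scalars can be nonzero. Therefore, after a modification on a null set, the entries of $M$ are polynomials and
\begin{equation}\label{eq:F}
\tr\bigl(M(x)M(y)\bigr)=F(u(x,y))\qquad\text{for all }x,y\in\S^d,
\end{equation}
for a polynomial $F$ in one variable. By continuity, $M(x)$ is positive semidefinite, of rank one and of trace $n$ at every point. In particular $F(1)=n^2$.

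(a) Let $d\ge3$. By Lemma~\ref{lem:rankone}, $M=pp^*$ with $p$ polynomial, so $\psi=e^{i\vartheta}p$ almost everywhere. Passing to an equivalent kernel, we may assume that $K(x,y)=\sum_jp_j(x)\overline{p_j(y)}$.

Fix $y$. By \eqref{eq:F}, $K(\cdot,y)$ divides $F(u(\cdot,y))$ in $\mathcal R_d$. Splitting $F$ into linear factors gives, by Lemma~\ref{lem:ufd}(i), the prime factorization of $F(u(\cdot,y))$. Hence
\[
K(x,y)=Q_y(u(x,y)),
\]
where the polynomial $Q_y$ divides $F$ and $Q_y(1)=K(y,y)=n$. There are only finitely many such polynomials, and $Q_y$ depends continuously on $y$ because $K$ is continuous. As $\S^d$ is connected, $Q_y$ does not depend on $y$. So $K$ is an isotropic projection kernel, as claimed.

(b) Let $d=2$. We apply Lemma~\ref{lem:rankone} on $\S^3$ and write $M(H\zeta)=p(\zeta)p(\zeta)^*$. Then $K$ is equivalent to $\widetilde K(\zeta_x,\zeta_y)$, where $\widetilde K(\zeta,\eta)=\sum_jp_j(\zeta)\overline{p_j(\eta)}$.

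Since $H(e^{i\theta}\zeta)=H(\zeta)$, the uniqueness in the lemma gives $p(e^{i\theta}\zeta)=c(\theta)p(\zeta)$ with $c(\theta)$ constant in $\zeta$. The function $c$ is a continuous character of the circle, so $c(\theta)=e^{iq\theta}$ with $q\in\Z$. Replacing $K$ by $\overline K$ if necessary, we assume that $q\ge0$.

Fix $\eta$ and let $a(\zeta)=(\zeta,\eta)$. By \eqref{eq:F}, $\widetilde K(\cdot,\eta)$ divides $F(a\bar a)$ in $\mathcal R_3$. As $F(1)\ne0$, Lemma~\ref{lem:ufd}(ii) shows that $\widetilde K(\cdot,\eta)$ is $a^k\bar a^{\,l}$ times a polynomial in $a\bar a$. Comparing the behavior under $\zeta\mapsto e^{i\theta}\zeta$ gives $k-l=q$. Thus
\[
\widetilde K(\zeta,\eta)=(\zeta,\eta)^q\,Q_\eta\bigl(|(\zeta,\eta)|^2\bigr).
\]
By \eqref{eq:F} the polynomial $Q_\eta$ divides $F$, and $Q_\eta(1)=n$. As before, it follows that $Q_\eta$ does not depend on $\eta$. Expanding it in the polynomials $P_j^{(0,q)}(2u-1)$, we find that $K$ is equivalent to a finite linear combination of the $Z_{q,j}$. These are mutually orthogonal projections and $K$ is a projection, so every coefficient is $0$ or $1$.
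\end{proof}

\subsection{Optimality of the harmonic ensemble. Theorem~\ref{th:harmonic}}

In this subsection $d\ge1$. For a finitely supported real sequence $a=(a_j)_{j\ge0}$ we put $K^a=\sum_ja_jZ_j$. The main step is the following inequality.

\begin{proposition}\label{pr:moments}
If $0\le a_j\le1$ and $\sum_ja_jh_j\le\pi_L$, then $\Phi_m(K^a)\le\Phi_m(K_L)$ for every $m\ge0$.
\end{proposition}

We first describe multiplication by $u$ in terms of averages on a half line. Let
\[
w_{2j}=w_{2j+1}=\gamma_j,\qquad b_0=0,\qquad b_{i+1}=b_i+w_i,\qquad I_i=[b_i,b_{i+1}).
\]
We group these intervals into two interlacing partitions of $[0,\infty)$:
\[
\F_1=\{I_0,\ I_1\cup I_2,\ I_3\cup I_4,\dots\},\qquad\F_2=\{I_0\cup I_1,\ I_2\cup I_3,\dots\}.
\]
For $i\ge1$, let $\F_i$ be $\F_1$ if $i$ is odd and $\F_2$ if $i$ is even. Let $T_i$ be the operator that replaces a function by its mean on each cell of $\F_i$. The right endpoints of the cells of $\F_i$ are the $b_k$ with $k\ge1$ and $k\equiv i\pmod2$, and $I_{i-1}\cup I_i$ is a cell of $\F_{i+1}$.

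The cells of $\F_1$ have lengths $h_0,h_1,\dots$, so $b_{2L+1}=\pi_L$. We identify the sequence $a$ with the function that equals $a_j$ on the cell of $\F_1$ with index $j$. Then $K_L$ corresponds to $\mathbf 1_{[0,\pi_L)}$, and
\[
\iint K^aK^{a'}\,d\mu\,d\mu=\sum_jh_ja_ja'_j=\int_0^\infty aa'.
\]

Write $Z_j(x,y)=h_jR_j(\langle x,y\rangle)$. The three term recurrence of the Gegenbauer polynomials (Chebyshev polynomials if $d=1$) reads
\[
h_j\,t\,R_j(t)=\gamma_jR_{j+1}(t)+\gamma_{j-1}R_{j-1}(t).
\]
Hence $uK^a=K^{a'}$, where
\[
h_ja'_j=\gamma_{j-1}\frac{a_{j-1}+a_j}2+\gamma_j\frac{a_j+a_{j+1}}2.
\]
This says that $a'=T_1T_2a$. Therefore
\begin{equation}\label{eq:walk}
\Phi_m(K^a)=\int_0^\infty a\,(T_1T_2)^ma,
\end{equation}
and in particular
\begin{equation}\label{eq:phi1}
\Phi_1(K^a)=\sum_jh_ja_j^2-\frac12\sum_j\gamma_j(a_j-a_{j+1})^2.
\end{equation}

For a bounded function $g\ge0$ with bounded support in $[0,\infty)$, define
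\[
U_g(v)=\sup\Bigl\{\int\varphi g:\ 0\le\varphi\le1,\ \int\varphi\le v\Bigr\}=\int_0^\infty\min\bigl(|\{g>t\}|,v\bigr)\,dt.
\]
If $g$ is nonincreasing, then $U_g(v)=\int_0^vg$.

\begin{lemma}\label{lem:step}
Let $i\ge1$ and $\tau=w_{i-1}/(w_{i-1}+w_i)$. If $g$ is constant on the cells of $\F_{i+1}$, then
\[
U_{T_ig}(b_i)\le(1-\tau)\,U_g(b_{i-1})+\tau\,U_g(b_{i+1}).
\]
Equality holds if $g$ is nonincreasing.
\end{lemma}

\begin{proof}
Note that $b_i=(1-\tau)b_{i-1}+\tau b_{i+1}$ and $\tau w_i=(1-\tau)w_{i-1}$. If $g$ is nonincreasing, so is $T_ig$, and $U_{T_ig}(b_i)=\int_0^{b_i}g$. Since $g$ is constant on $[b_{i-1},b_{i+1})$, we get equality.

In general $\int\varphi\,T_ig=\int(T_i\varphi)\,g$. So we have to bound $\int\varphi g$ when $\varphi$ is constant on the cells of $\F_i$, $0\le\varphi\le1$ and $\int\varphi\le b_i$. Integrating over the level sets of $g$, it is enough to show that
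\begin{equation}\label{eq:sets}
\int_S\varphi\le(1-\tau)\min(|S|,b_{i-1})+\tau\min(|S|,b_{i+1})
\end{equation}
for every finite union $S$ of cells of $\F_{i+1}$. The right hand side equals $|S|$ if $|S|\le b_{i-1}$, and it equals $b_i$ if $|S|\ge b_{i+1}$. In both cases \eqref{eq:sets} is clear.

Suppose that $b_{i-1}<|S|<b_{i+1}$, and let $b_k=\sup S$. Then $k\equiv i+1\pmod2$ and $b_k>b_{i-1}$, so $k\ge i+1$. The interval $I_{k-1}$ lies in $S$ and $I_k$ is disjoint from $S$. Their union is a cell of $\F_i$, so $\varphi$ takes a single value $\theta$ on it. Since $w_{l+2}\ge w_l$ for all $l$, we obtain
\begin{align*}
\int_S\varphi&\le|S|-(1-\theta)w_{k-1}\le|S|-(1-\theta)w_i,\\
\int_S\varphi&\le b_i-\theta w_k\le b_i-\theta w_{i-1}.
\end{align*}
Multiply the first line by $\tau$ and the second by $1-\tau$, and add. The terms containing $\theta$ cancel, and we are left with
\[
\int_S\varphi\le\tau|S|+(1-\tau)(b_i-w_{i-1})=\tau|S|+(1-\tau)b_{i-1},
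\]
which is \eqref{eq:sets}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:moments}]
Let $g_0=a$ and $G_0=\mathbf 1_{[0,\pi_L)}$. For $k\ge1$ let $g_k=T_{k+1}g_{k-1}$ and $G_k=T_{k+1}G_{k-1}$. Both $g_k$ and $G_k$ are constant on the cells of $\F_{k+1}$, and $G_k$ is nonincreasing. We claim that
\[
U_{g_k}(b_i)\le U_{G_k}(b_i)\qquad\text{whenever }i\ge0,\ i\equiv k+1\pmod2.
\]
For $k=0$ this holds because $U_a(v)\le\min(v,\pi_L)=U_{G_0}(v)$. It is trivial for $i=0$. For $k,i\ge1$ it follows from the case $k-1$ by Lemma~\ref{lem:step}, which is an inequality for $g_{k-1}$ and an equality for $G_{k-1}$.

Now take $k=2m$ and $i=2L+1$, so that $b_i=\pi_L$. By \eqref{eq:walk} and the hypotheses on $a$,
\[
\Phi_m(K^a)=\int a\,g_{2m}\le U_{g_{2m}}(\pi_L)\le U_{G_{2m}}(\pi_L)=\int_0^{\pi_L}G_{2m}=\Phi_m(K_L).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:harmonic}]
By Theorem~\ref{th:class}(a), in both cases we may assume that $K=K^a$, where $a$ is the indicator of a finite set $A$. Let $n=\pi_L$. Since $\rho_2=n^2-|K|^2\ge0$, formula \eqref{eq:energy} and monotone convergence give
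\[
\E_K(E_f)=c_0\,n(n-1)+\sum_{m\ge1}c_m\Bigl(n^2\iint u^m\,d\mu\,d\mu-\Phi_m(K)\Bigr).
\]
By Proposition~\ref{pr:moments}, each term of the series is smallest for $K=K_L$.

If $A\ne\{0,\dots,L\}$, then $J=\max A>L$ and $A$ is not an initial segment. So $a_j\ne a_{j+1}$ for $j=J$ and for some $j<J$. As $\gamma_J\ge\gamma_L$, formula \eqref{eq:phi1} gives $\Phi_1(K)<n-\gamma_L/2=\Phi_1(K_L)$. This proves the statement on equality.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{pr:moments} uses only \eqref{eq:walk} and the inequalities $w_{l+2}\ge w_l$. Both hold on every compact two-point homogeneous space of dimension at least two. If the zonal functions are $P_j^{(\alpha,\beta)}(2u-1)$, so that $\alpha\ge0$, the three term recurrence gives \eqref{eq:walk} with
\[
w_{2j}=\frac{(\alpha+\beta+2)_j(\alpha+1)_j}{(\beta+1)_j\,j!},\qquad w_{2j+1}=\frac{j+\alpha+1}{j+\beta+1}\,w_{2j},
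\]
and both sequences increase with $j$. Hence the harmonic ensembles on the projective spaces, studied in \cite{ADGMS23}, are also optimal among isotropic kernels for all admissible functions of $u$.
\end{remark}

\subsection{Optimality of the spherical ensemble. Theorem~\ref{th:spherical}}

Fix $q\ge0$. The functions
\[
e_j(u)=\sqrt{2j+q+1}\;u^{q/2}P_j^{(0,q)}(2u-1),\qquad j\ge0,
\]
are orthonormal in $L^2(0,1)$.

\begin{lemma}\label{lem:det}
Let $A$ be a finite nonempty set of indices, let $n=\sum_{j\in A}(2j+q+1)$, and let $g\ne0$ be a real linear combination of the $e_j$, $j\in A$. For $0<\sigma<1$,
\[
\int_0^\sigma g^2\ge\sigma^n\int_0^1g^2.
\]
Equality holds only if $A=\{0\}$.
\end{lemma}

\begin{proof}
Consider the Gram matrix $\Gamma=\bigl(\int_0^\sigma e_je_k\bigr)_{j,k\in A}$. We must bound its least eigenvalue from below. All its eigenvalues lie in $(0,1)$. So the least one is at least $\det\Gamma$, with strict inequality if $A$ has more than one element.

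The function $e_j$ is $u^{q/2}$ times a polynomial of degree exactly $j$. Hence dilation acts triangularly:
\[
\sqrt\sigma\,e_j(\sigma u)=\sum_{k\le j}t_{kj}\,e_k(u),\qquad t_{jj}=\sigma^{(2j+q+1)/2}.
\]
A change of variables gives $\Gamma_{jk}=\sum_{l\ge0}t_{lj}t_{lk}$. Dropping the terms with $l\notin A$, we get $\Gamma\ge T^TT$ in the sense of quadratic forms, where $T=(t_{lj})_{l,j\in A}$ is triangular. Therefore
\[
\det\Gamma\ge(\det T)^2=\prod_{j\in A}\sigma^{2j+q+1}=\sigma^n.
\]

Equality in the lemma requires $A=\{j\}$ and $t_{kj}=0$ for all $k<j$. Then the polynomial $p(u)=P_j^{(0,q)}(2u-1)$ satisfies $p(\sigma u)=\sigma^jp(u)$, so it is a monomial. A monomial is not orthogonal to the constants for the weight $u^q$, so $j=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:spherical}]
By Theorem~\ref{th:class}(b), $|K(x,y)|^2=g(u(x,y))^2$ with
\[
g=\sum_{j\in A}\sqrt{2j+q+1}\;e_j,\qquad\int_0^1g^2=n.
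\]
On $\S^2$ the variable $u(x,y)$ is uniformly distributed in $[0,1]$ under $\mu\times\mu$, and $|S_n|^2=n^2u^{n-1}$. Thus Lemma~\ref{lem:det} gives
\begin{equation}\label{eq:tail}
\iint_{u<\sigma}|K|^2\,d\mu\,d\mu\ge n\sigma^n=\iint_{u<\sigma}|S_n|^2\,d\mu\,d\mu,\qquad0<\sigma<1.
\end{equation}
Equality forces $A=\{0\}$ and $q=n-1$, that is, $K$ is equivalent to $S_n$. With $\sigma=1-t^2/4$, formula \eqref{eq:energy} gives
\[
2\,\E_K\bigl(G(t,x)\bigr)=\iint_{u\ge\sigma}(n^2-|K|^2)\,d\mu\,d\mu=n^2(1-\sigma)-n+\iint_{u<\sigma}|K|^2\,d\mu\,d\mu,
\]
and the first assertion follows.

If $f$ is nonincreasing, there is a positive measure $\nu$ on $(0,2)$ such that $f(t)=f(2-)+\nu([t,2))$ for almost every $t$. Then
\[
\E_K(E_f)=n(n-1)f(2-)+2\int\E_K\bigl(G(t,x)\bigr)\,d\nu(t),
\]
which proves the inequality for the energy.

For the variance we use a formula that is valid in every dimension. Let $C$ have radius $r$, let $\theta(x,y)$ be the geodesic distance, and let
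\[
D(\theta(x,y))=\mu\bigl(C(x,r)\mathbin{\triangle}C(y,r)\bigr).
\]
The function $D$ is continuous and nondecreasing, and $D(0)=0$. By \eqref{eq:variance} and homogeneity, $\Var_K(n_{C(z,r)})$ does not depend on $z$. Averaging \eqref{eq:variance} over $z$ gives
\begin{equation}\label{eq:capvar}
\Var_K(n_C)=\frac12\iint|K(x,y)|^2D(\theta(x,y))\,d\mu(x)\,d\mu(y).
\end{equation}
As a function of $u$, $D$ is a superposition with nonnegative weights of the indicators of the sets $\{u<\sigma\}$. So \eqref{eq:tail} finishes the proof.
\end{proof}

\subsection{Variance and discrepancy. Theorem~\ref{th:nogo}}

By Theorem~\ref{th:class}(a) we may assume that $K=K^a$, where $a$ is the indicator of a finite set $A$. Since $n>\pi_{L-1}$, we have $\max A\ge L$. Note also that $0\le\pi_L-n<h_L=O(L^{d-1})$ for $L\geq 1$.

\begin{proof}[Proof of (a)]
By \eqref{eq:variance} and homogeneity the variance does not depend on $e$. Summing over an orthonormal basis of $\R^{d+1}$ and using \eqref{eq:phi1}, we get
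\begin{align*}
(d+1)\Var_K\Bigl(\sum_i\langle x_i,e\rangle\Bigr)&=\frac12\iint|K|^2\|x-y\|^2\,d\mu\,d\mu=2\bigl(n-\Phi_1(K)\bigr)\\
&=\sum_j\gamma_j(a_j-a_{j+1})^2\ge\gamma_{\max A}\ge\gamma_L.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of (b)]
The function $D$ in \eqref{eq:capvar} satisfies $D(\pi)=2\min(\mu(C),1-\mu(C))$. Let $0<\theta\le\pi$ and $k=\lceil\pi/\theta\rceil\le2\pi/\theta$. The triangle inequality for symmetric differences gives $D(\pi)\le kD(\pi/k)\le kD(\theta)$. Since $\theta(x,y)\ge\|x-y\|$, it is enough to show that
\[
J(K):=\iint|K(x,y)|^2\|x-y\|\,d\mu(x)\,d\mu(y)\gtrsim L^{d-1}\log L
\]
for large $L$.

We have $\|x-y\|=2\sqrt{1-u}=2-2\sum_{m\ge1}\beta_mu^m$, with $\beta_m>0$ and $\sum_m\beta_m=1$. By Proposition~\ref{pr:moments},
\begin{equation}\label{eq:J}
J(K)=2n-2\sum_{m\ge1}\beta_m\Phi_m(K)\ge J(K_L)-2(\pi_L-n)\ge J(K_L)-2h_L.
\end{equation}

It remains to estimate $J(K_L)$, as in \cite{BGM24}. The harmonic kernel is
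\[
K_L(x,y)=\pi_L\binom{L+d/2}{L}^{-1}P_L^{(d/2,\,d/2-1)}(\cos\theta),\qquad\theta=\theta(x,y),
\]
see \cite{BMO16}. By \cite[Theorem~8.21.13]{Sze75}, for $1/L\le\theta\le\pi/2$ we have
\[
P_L^{(d/2,\,d/2-1)}(\cos\theta)=L^{-1/2}\kappa(\theta)\Bigl(\cos\bigl((L+\tfrac d2)\theta-\tfrac{(d+1)\pi}4\bigr)+O\bigl((L\theta)^{-1}\bigr)\Bigr),
\]
where $\kappa(\theta)$ is comparable to $\theta^{-(d+1)/2}$. Therefore
\[
J(K_L)\gtrsim L^{d-1}\int_{1/L}^{\pi/2}\Bigl(\cos\bigl((L+\tfrac d2)\theta-\tfrac{(d+1)\pi}4\bigr)+O\bigl((L\theta)^{-1}\bigr)\Bigr)^2\frac{d\theta}\theta.
\]
The integral equals $\frac12\log L+O(1)$. Together with \eqref{eq:J}, this proves (b).
\end{proof}

\begin{proof}[Proof of (c)]
All the coefficients of $\|x-y\|^{-s}=2^{-s}(1-u)^{-s/2}$, as a power series in $u$, are positive. By Proposition~\ref{pr:moments} and \eqref{eq:BMO},
\begin{align*}
V_sn^2-\E_K(E_s)&=\iint\frac{|K(x,y)|^2}{\|x-y\|^s}\,d\mu\,d\mu\le\iint\frac{K_L(x,y)^2}{\|x-y\|^s}\,d\mu\,d\mu\\
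&=(C_{s,d}+o(1))\,\pi_L^{1+s/d}.
\end{align*}
Since $\pi_L/n\to1$, the result follows.
\end{proof}

\end{document}
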